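# A short proof that the post-stratified estimator for respondent-driven sampling is √n-consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Rohe and Roch proved that their post-stratified estimator for respondent-driven sampling has error $O(\sqrt{\log n/n})$ on a dense degree-corrected stochastic blockmodel, whatever the seed. We give a short, self-contained proof. It rests on two lemmas, and its only outside tool is the Azuma–Hoeffding inequality. The same argument removes the logarithm and gives sub-Gaussian tails.

## 1. The theorem

### Setting

**Network.** The population $V=\{1,\dots,N\}$ is partitioned into blocks $V_1,\dots,V_K$, and $z(i)$ is the block of $i$. Let $B$ be a positive symmetric $K\times K$ matrix. Let $\theta$ be a positive vector with $\sum_{i\in V_k}\theta_i=1$ for each $k$. In the degree-corrected stochastic blockmodel [4], the graph $G$ has a symmetric adjacency matrix $A$ whose entries $A_{ij}$, $i\le j$, are independent Bernoulli variables with means
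$$\bar A_{ij}=\theta_i\theta_jB_{z(i)z(j)}.$$
As in [10], loops are allowed and count once. Put $d_i=\sum_jA_{ij}$ and $P_{ij}=A_{ij}/d_i$.

**Sample.** Let $T$ be a tree with $n$ vertices, $2\le n\le N$, and root $o$. Write $\tau'$ for the parent of $\tau$. A *$(T,P)$-walk* $(X_\tau)_{\tau\in T}$ starts from a seed $X_o\in V$ with an arbitrary distribution. The other vertices are generated one at a time, parents before children. Given the past, $X_\tau$ has law $P(X_{\tau'},\cdot)$. Put $Z_\tau=z(X_\tau)$. The goal is to estimate the mean $\mu=\frac1N\sum_i y(i)$ of a function $y$ on $V$.

**Estimator.** Define the counts
$$n_k=\#\{\tau:Z_\tau=k\},\qquad R_{uv}=\#\{\tau\ne o: Z_{\tau'}=u,\ Z_\tau=v\},\qquad R_u=\sum_vR_{uv}.$$
For a function $g$ on $V$, put
$$\langle g\rangle_k=\frac1{n_k}\sum_{\tau:\,Z_\tau=k}g(X_\tau),\qquad \hat p_{uv}=\frac{R_{uv}}{R_u},\qquad \hat\pi_k=\Big(\sum_v\frac{\hat p_{kv}}{\hat p_{vk}}\Big)^{-1}.$$
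The post-stratified estimator of [10] averages the blockwise Volz–Heckathorn estimators $\langle y/d\rangle_k/\langle 1/d\rangle_k$ with weights proportional to $\hat\pi_k\langle 1/d\rangle_k$. That is,
$$\hat\mu=\frac{\sum_k\hat\pi_k\langle y/d\rangle_k}{\sum_k\hat\pi_k\langle 1/d\rangle_k}.\tag{1}$$

**Assumptions.** As in [10], there are positive constants $c_-,c_+,c_y,c_d$ such that, for all blocks and nodes:

- (a) $c_-N\le |V_k|\le c_+N$;
- (b) $c_-N^2\le B_{uv}\le c_+N^2$;
- (c) $c_-/N\le\theta_i\le c_+/N$;
- (d) $0\le y(i)\le c_y$;
- (e) $T$ has maximum degree at most $c_d$.

If every $R_{uv}$ is positive, then (1) is a weighted average of values of $y$, so $\hat\mu\in[0,c_y]$. Otherwise (1) involves a division by zero, and we give $\hat\mu$ any value in $[0,c_y]$. Some such convention is needed for small $n$. Remark 2 shows that it plays no role for large $n$.

### Previous results

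**Theorem A** (Zhang, Rohe and Roch [10, Theorem 4.1]). *Assume (a)–(e). For all $\varepsilon,\varepsilon'>0$ there is a constant $c$, independent of $n$ and $N$, such that the following holds with probability at least $1-\varepsilon$ over $G$. For every $(T,P)$-walk on $G$, with probability at least $1-\varepsilon'$,*
$$|\hat\mu-\mu|\le c\sqrt{\frac{\log n}{n}}.$$

To my knowledge, this is the best previous bound for $\hat\mu$, and the proof in [10, Appendix B] is its only previous proof. That proof has ten claims. Besides controlling degrees and referral counts, it counts weighted two-edge paths between all pairs of nodes and deduces that the walk mixes within blocks in two steps. It then treats the odd and even levels of $T$ with separate martingales, and reaches the blockwise estimators through auxiliary $\theta$-weighted averages.

For context, the variance of the ordinary Volz–Heckathorn estimator [8] can decay more slowly than $1/n$ (Rohe [6]). An idealized generalized least squares estimator has variance $O(1/n)$ on a fixed network (Roch and Rohe [5]). Yan, Hanlon, Roch and Rohe [9] study the asymptotic effect of the seed on these estimators. Estimating group proportions from referral frequencies and harmonic mean degrees goes back to Salganik and Heckathorn [7].

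### What is new

The main contribution is a shorter proof of Theorem A. It yields the following stronger statement with no additional work.

**Theorem B.** *Assume (a)–(c). There are a constant $C=C(c_-,c_y,c_d)$ and a set of "good" graphs, with*
$$\mathbb P(G\text{ is not good})\le\eta_N:=2Ne^{-c_-^4N/32}+2(4/e^2)^N,$$
*such that the following holds. For every good $G$, every $y$ satisfying (d), every tree with $2\le n\le N$ satisfying (e), every seed distribution and every $t\ge1$,*
$$\mathbb P\Big(|\hat\mu-\mu|>\frac{Ct}{\sqrt n}\ \Big|\ G\Big)\le16K^2e^{-t^2/8}.$$

In particular, $y$, $T$ and the seed may all be chosen after $G$ is seen.

The idea is to compare $P$ with the transition matrix $\bar P$ of the expected graph. An entrywise comparison is impossible, because $P_{ij}=0$ on non-edges. The proof in [10] compares two-step transition probabilities entrywise instead. But we only need $Pf$ to be close to $\bar Pf$ on average, for bounded $f$, and this follows from a union bound. The result is a single estimate for sums along the tree, Lemma 2. Three substitutions into it control every part of (1). Path counts, the mixing estimate, the parity decomposition and the auxiliary averages all disappear.

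From [10] we keep the use of a martingale along a parents-first ordering of $T$, and the population identities that motivate the estimator. Lemma 1 is a standard degree and cut-norm estimate; for the latter, see for example Guédon and Vershynin [2, Section 4]. We prove it in full.

## 2. Two lemmas

Constants in $O(\cdot)$ depend only on $c_-,c_y,c_d$. We use the Azuma–Hoeffding inequality [1, 3] in the following form. If $M$ is a sum of at most $m$ martingale differences (for instance, independent centred variables), each of absolute value at most $2$, then
$$\mathbb P(|M|\ge x)\le2e^{-x^2/(8m)}\qquad(x>0).\tag{AH}$$

Define the population quantities
$$B_u=\sum_vB_{uv},\qquad b=\sum_uB_u,\qquad p_{uv}=\frac{B_{uv}}{B_u},\qquad \pi_u=\frac{B_u}{b}.$$
Since $\theta$ sums to $1$ on each block, the expected graph has degrees and transition matrix
$$\bar d_i=\sum_j\bar A_{ij}=\theta_iB_{z(i)},\qquad \bar P_{ij}=\frac{\bar A_{ij}}{\bar d_i}=p_{z(i)z(j)}\,\theta_j.\tag{2}$$
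We have $B_u\le b=\sum_{i,j}\bar A_{ij}\le N^2$. So (b) and (c) give
$$p_{uv}\ge c_-,\qquad \bar d_i\ge c_-^2N.$$
Also $K\le1/c_-$, by (a).

Put $W=A-\bar A$, so that $W\mathbf 1=d-\bar d$. Call $G$ **good** if
$$\min_i d_i\ge\tfrac12c_-^2N\qquad\text{and}\qquad\|Wf\|_1\le4N^{3/2}\ \text{ for all } f\in[-1,1]^V.\tag{3}$$

**Lemma 1.** *The graph $G$ is good with probability at least $1-\eta_N$.*

*Proof.* Each $d_i-\bar d_i$ is a sum of $N$ independent centred terms. By (AH) with $x=c_-^2N/2$ and a union bound over $i$, the first condition fails with probability at most $2Ne^{-c_-^4N/32}$.

By convexity, the maximum of $\|Wf\|_1$ over the cube equals the maximum of $s^{\mathsf T}Wf$ over the $4^N$ pairs $s,f\in\{-1,1\}^V$. Fix a pair and group the $(i,j)$ and $(j,i)$ terms. Then $s^{\mathsf T}Wf$ is a sum of at most $N^2$ independent centred terms, each bounded by $2$. By (AH) it exceeds $4N^{3/2}$ with probability at most $2e^{-2N}$. Sum over the pairs. ∎

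Now fix a good graph, a tree, a seed distribution and $t\ge1$. Probabilities refer to the walk until Theorem B is proved. Put
$$\delta=t/\sqrt n.$$
Then $1/n\le\delta$, and $N^{-1/2}\le\delta$ because $n\le N$.

**Lemma 2.** *Let $f:V\to[-1,1]$. For $\tau\neq o$, let $w_\tau\in[-1,1]$ be a weight determined by $\tau$ and $X_{\tau'}$. With probability at least $1-4e^{-t^2/8}$,*
$$\sum_{\tau\ne o}w_\tau\big[f(X_\tau)-\bar Pf(X_{\tau'})\big]=O(n\delta).$$

By rescaling, the same holds, with the same probability, whenever $f$ and the weights are $O(1)$.

*Proof.* Reveal the sample with parents before children. Just before $X_\tau$ is revealed, $w_\tau$ is known and $f(X_\tau)$ has conditional mean $Pf(X_{\tau'})$. So by (AH), outside an event of probability at most $2e^{-t^2/8}$,
$$\Big|\sum_{\tau\ne o}w_\tau\big[f(X_\tau)-Pf(X_{\tau'})\big]\Big|\le t\sqrt n=n\delta.\tag{4}$$

Let $r=|Pf-\bar Pf|$, a function from $V$ to $[0,2]$. Each vertex of $T$ has at most $c_d$ children, so replacing $P$ by $\bar P$ changes the sum in (4) by at most $c_d\sum_{\tau\in T}r(X_\tau)$. It remains to bound this quantity.

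Since $Wf(i)=d_i\,Pf(i)-\bar d_i\,\bar Pf(i)$, we have
$$d_i\,r(i)=\big|Wf(i)-(d_i-\bar d_i)\bar Pf(i)\big|\le|Wf(i)|+|W\mathbf 1(i)|.$$
Hence (3) gives $\|r\|_1=O(\sqrt N)$. It follows that, for every $i$,
$$(Pr)(i)\le\|r\|_1/d_i=O(N^{-1/2})=O(\delta).$$
Now apply (4) to the function $r/2$, with all weights equal to $1$. Outside another event of probability at most $2e^{-t^2/8}$,
$$\sum_{\tau\in T}r(X_\tau)\le r(X_o)+\sum_{\tau\ne o}(Pr)(X_{\tau'})+2n\delta=O(n\delta).\qquad∎$$

## 3. Proofs of the theorems

### Proof of Theorem B

Let $\delta_0>0$ be a sufficiently small constant depending only on $c_-,c_y,c_d$. If $\delta>\delta_0$, then $|\hat\mu-\mu|\le c_y\le(c_y/\delta_0)\delta$ always holds. So assume $\delta\le\delta_0$.

The three steps below use Lemma 2 respectively $K$, $K^2$ and $2K$ times, so at most $4K^2$ times in all. With probability at least $1-16K^2e^{-t^2/8}$, all these applications succeed. We show that $\hat\mu=\mu+O(\delta)$ on this event.

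**Step 1: every block is well represented.** Take $f=\mathbf 1_{V_u}$, and let $w_\tau$ be the number of children of $\tau$. By (2), $\bar Pf(i)=p_{z(i)u}\ge c_-$. Also $\sum_{\tau\ne o}w_\tau\ge n-1-c_d$. Lemma 2 gives
$$R_u\ge\sum_{\tau\ne o}w_\tau f(X_\tau)\ge c_-(n-1-c_d)-O(n\delta)=n\big(c_--O(\delta)\big).$$
Since $\delta_0$ is small,
$$R_u\ge \frac{c_-n}{2},\qquad n_u\ge \frac{R_u}{c_d}\ge \frac{c_-n}{2c_d}.\tag{5}$$

**Step 2: the block weights.** Take $f=\mathbf 1_{V_v}$ and $w_\tau=\mathbf 1\{Z_{\tau'}=u\}$. Lemma 2 reads
$$R_{uv}-p_{uv}R_u=O(n\delta).$$
By (5), $\hat p_{uv}=p_{uv}+O(\delta)$. Since $\delta_0$ is small, $\hat p_{uv}\ge c_-/2$, so $\hat\mu$ is given by (1). The symmetry of $B$ gives $p_{kv}/p_{vk}=B_v/B_k$. Therefore
$$\frac1{\hat\pi_k}=\sum_v\frac{\hat p_{kv}}{\hat p_{vk}}=\sum_v\frac{B_v}{B_k}+O(\delta)=\frac1{\pi_k}+O(\delta).$$
Both sums are at least $1$, because of the term $v=k$. Taking reciprocals,
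$$\hat\pi_k=\pi_k+O(\delta).\tag{6}$$

**Step 3: the block averages.** Let $h$ be either $y$ or the constant function $\mathbf 1$. Put
$$g(j)=\frac bN\cdot\frac{h(j)}{d_j},\qquad\gamma_k=\sum_{j\in V_k}\theta_j\,g(j).$$
Both are $O(1)$, by (3) and $b\le N^2$. Take $f=(g-\gamma_k)\mathbf 1_{V_k}$ and $w_\tau=1$. By (2),
$$\bar Pf(i)=p_{z(i)k}\sum_{j\in V_k}\theta_j\big(g(j)-\gamma_k\big)=0\qquad\text{for all } i.$$
So Lemma 2, together with $f(X_o)=O(1)$, gives
$$n_k\big(\langle g\rangle_k-\gamma_k\big)=\sum_{\tau\in T}f(X_\tau)=O(n\delta).$$
By (5),
$$\langle g\rangle_k=\gamma_k+O(\delta).\tag{7}$$

**Conclusion.** Write $S(h)=\sum_k\hat\pi_k\langle g\rangle_k$, so that (1) says $\hat\mu=S(y)/S(\mathbf 1)$. For $j\in V_k$ we have $\pi_k\theta_j=\bar d_j/b$. Hence (6) and (7) give
$$S(h)=\sum_k\pi_k\gamma_k+O(\delta)=\frac1N\sum_jh(j)\frac{\bar d_j}{d_j}+O(\delta).$$
Finally, by (3),
$$\frac1N\sum_j\Big|\frac{\bar d_j}{d_j}-1\Big|\le\frac{\|W\mathbf 1\|_1}{N\min_jd_j}=O(N^{-1/2})=O(\delta).$$
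Thus $S(y)=\mu+O(\delta)$ and $S(\mathbf 1)=1+O(\delta)$. Since $\delta_0$ is small, $\hat\mu=\mu+O(\delta)$. Together with Lemma 1, this proves Theorem B. ∎

### Proof of Theorem A

Choose $t\ge1$ with $16c_-^{-2}e^{-t^2/8}\le\varepsilon'$. Choose $N_0$ with $\eta_N\le\varepsilon$ for all $N>N_0$.

If $N>N_0$, Theorem B gives $|\hat\mu-\mu|\le Ct/\sqrt n$ with the required probabilities. If $N\le N_0$, then $n\le N_0$, so $|\hat\mu-\mu|\le c_y\le c_y\sqrt{N_0/n}$ always holds. Since $n\ge2$, we may take
$$c=\frac{\max\{Ct,\ c_y\sqrt{N_0}\}}{\sqrt{\log2}}.\qquad∎$$

## 4. Remarks

**1. Mean squared error and sharpness.** The tail bound in Theorem B holds trivially for $0\le t<1$. Integrating it gives, for every good $G$ and every seed,
$$\mathbb E\big[(\hat\mu-\mu)^2\mid G\big]\le\frac{C^2}{n}\int_0^\infty 2t\cdot16K^2e^{-t^2/8}\,dt=\frac{128K^2C^2}{n}.$$
So the bias and the standard deviation are both $O(n^{-1/2})$.

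The order $1/n$ of the mean squared error cannot be improved. Take $K=1$, $\theta_i=1/N$ and $B=N^2$, so that $G$ is complete with loops. Let $N$ be even, let $y$ be the indicator of half the nodes, and use a uniform seed. Then $\hat\mu$ is the mean of $n$ independent fair bits, and its variance is $1/(4n)$.

**2. The convention for division by zero.** Step 2 shows that (1) is well defined on the event used in the proof, provided $t/\sqrt n\le\delta_0$. So for $n\ge t^2/\delta_0^2$, Theorem B remains true if an undefined estimator is counted as a failure.
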